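# A short proof of the Doran–Kirwan theorem on unipotent quotients, in its sharp form

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the main theorem of Doran and Kirwan's *Towards non-reductive geometric invariant theory*. The main step is to average a unitriangular matrix over a reductive group. One clause of the printed theorem, that the whole enveloping quotient is an open subvariety of a reductive quotient, is false, and we give two counterexamples. We prove everything else as stated, and we prove that clause, with its line bundle, in exactly the cases where it is true.

## 1. Introduction

Let a unipotent group $H$ act linearly on a projective variety $X$. Doran and Kirwan [DK, Theorem 5.3.1] compare nine notions of stable and semistable point and construct geometric quotients of the stable loci. They also relate the *enveloping quotient* $X/\!/H$ to Mumford's quotient of a completion of $G\times_HX$, where $G\supseteq H$ is reductive.

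### Previous work

The proof in [DK] uses:

- Matsushima's criterion;
- properness of the action on Mumford's stable locus;
- the Edidin–Graham freeness lemma;
- Mumford's criterion for a quotient to be a principal bundle;
- descent between $G$-bundles and $H$-bundles;
- a theorem of Fauntleroy [F] on unipotent quotients;
- explicit projective embeddings of the quotients.

Asok and Doran [AD] treat stability for quasi-affine schemes, again using Matsushima's criterion and descent.

Hawes [Ha] and Bérczi, Doran, Hawes and Kirwan [BDHK1] extend the theory to all linear algebraic groups. They point out that $X/\!/H$ must be treated as a scheme locally of finite type. They work instead with quasi-compact open subsets containing the image of the quotient map, called *inner enveloping quotients*. In [BDHK2] the same authors report an error in the proof of $X^{ms}=X^{mss}$ in [DK].

### What is new

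1. **A simpler proof.** We use none of the seven ingredients above and no result of [DK]. The outside inputs are four textbook facts, listed in §3, and the construction of Mumford's quotient, which is needed to state the theorem. One averaging formula gives $X^{lts}=X^{ms}=X^{mss}$ chart by chart, including the equality questioned in [BDHK2]. The comparison with Mumford's quotient reduces to two inclusions of rings.

2. **The sharp statement.** We identify the largest open subset $E\subseteq X/\!/H$ that embeds in the reductive quotient compatibly with the quotient maps. It is an inner enveloping quotient. The printed theorem holds if and only if $E=X/\!/H$.

3. **Two counterexamples.** The printed clause fails for $\mathbb G_a$ acting on $\mathbb P^3$, with finitely generated invariants and a smooth ample envelope. For an action of $\mathbb G_a^6$ on $\mathbb P^{17}$, the scheme $X/\!/H$ is not even quasi-compact. I know of no earlier explicit example of either kind.

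## 2. Definitions and statement

The field $k$ is algebraically closed of characteristic $0$. A connected unipotent group $H$ acts on a normal projective variety $X$, and $L$ is an ample $H$-linearised line bundle. As in [DK, §4.1], the generic stabiliser is finite. Finite subgroups of $H$ are trivial.

### The intrinsic loci

Put
$$A=\bigoplus_{m\ge0}H^0(X,L^m)^H,\qquad P=\operatorname{Proj}A .$$
The letter $f$ always denotes a nonzero homogeneous element of $A$ of positive degree, and a subscript $f$ denotes its non-vanishing locus. Then $X_f$ is affine, $k[X_f]^H=A_{(f)}$, and $P_f=\operatorname{Spec}A_{(f)}$. There is a natural morphism
$$q:X^{nss}:=\bigcup_fX_f\longrightarrow P,\qquad q^{-1}(P_f)=X_f .$$

Let $G$ be a reductive group containing $H$ as a closed subgroup. Let $W=G\times_HX$ be the quotient of $G\times X$ by the action $h(g,x)=(gh^{-1},hx)$. We identify $x\in X$ with $[1,x]\in W$. The bundle $L$ induces a $G$-linearised bundle on $W$, whose ring of invariant sections is again $A$. We have $W_f=G\times_HX_f$.

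Each locus in the table is the union of the $X_f$ that satisfy the stated condition.

| Locus | Condition on $f$ |
|---|---|
| $X^{ss,fg}$ | $A_{(f)}$ is finitely generated |
| $X^{ns}$ | $A_{(f)}$ is finitely generated and $X_f\to P_f$ is a geometric quotient |
| $X^{lts}$ | $A_{(f)}$ is finitely generated and $X_f\to P_f$ is a principal $H$-bundle |
| $X^{mss}$ | $W_f$ is affine |
| $X^{ms}$ | $W_f$ is affine, and its $G$-orbits are closed in it and have finite stabilisers |

The set $X^{as}$ consists of the points $x\in X^{nss}$ with trivial stabiliser and $\dim q^{-1}(q(x))=\dim H$.

The *enveloping quotient* $X/\!/H\subseteq P$ is the union of the $P_f$ with $A_{(f)}$ finitely generated. The *enveloped quotient* is its subset $q(X^{ss,fg})$.

### Envelopes

Let $\overline W$ be a $G$-equivariant projective completion of $W$. Let $L'$ be a $G$-linearised line bundle on $\overline W$ extending $L$. It need not be ample. By restriction,
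$$B=\bigoplus_{m\ge0}H^0(\overline W,L'^m)^G$$
is a subalgebra of $A$. Call $f$ *admissible* if $f\in B$ and $\overline W_f$ is affine.

Mumford's semistable locus $\overline W^{ss}$ is the union of the $\overline W_f$ with $f$ admissible. The stable locus $\overline W^s$ is the union of those in which all orbits are closed and have finite stabilisers. Put
$$X^{\overline{ss}}=X\cap\overline W^{ss},\qquad X^{\overline s}=X\cap\overline W^{s}.$$

Mumford's quotient $\pi:\overline W^{ss}\to Q=\overline W/\!/G$ is quasi-projective. It is glued from the charts
$$Q_f=\operatorname{Spec}k[\overline W_f]^G=\operatorname{Spec}B_{(f)},\qquad f\text{ admissible}$$
[MFK, Theorem 1.10]. Thus $Q$ is open in $\operatorname{Proj}B$, these charts form a basis of its topology, and $\pi^{-1}(Q_f)=\overline W_f$.

The pair $(\overline W,L')$ is a *fine reductive envelope* [DK, §5.2] if there is a finite set $S$ of admissible invariants with the following properties.

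- **(S0)** $S$ separates the same points of the affine cone over $X$ as $A$ does.
- **(S1)** Each point of $X^{ms}$ lies in an affine $W_f$ with $f\in S$.
- **(S2)** Each point of $X^{ss,fg}$ lies in some $X_f$, with $f\in S$, such that $S$ generates $k[X_f]^H$. That is, $k[S]_{(f)}=A_{(f)}$.

Finally, define
$$E=\bigcup\{P_f:\ f\text{ admissible and }B_{(f)}=A_{(f)}\}.$$

**Theorem.** *Let $(\overline W,L')$ be any fine reductive envelope.*

**(a)** *We have*
$$X^{\overline s}\subseteq X^{lts}=X^{ms}=X^{mss}\subseteq X^{ns}\subseteq X^{as}\subseteq X^{ss,fg}\subseteq X^{\overline{ss}}=X^{nss}.$$

**(b)** *The set $E$ is open in $X/\!/H$ and contains $q(X^{ss,fg})$ as a dense constructible subset. It embeds as an open subvariety of $Q$, and under this embedding $q=\pi$ on $X^{ss,fg}$.*

**(c)** *The sets $X^{\overline s}$, $X^{lts}$ and $X^{ns}$ have quasi-projective geometric quotients, given by restricting $\pi$.*

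**(d)** *There are $d>0$ and an ample line bundle $L_H$ on $E$ such that $q^*L_H=L^d$ and*
$$H^0(E,L_H^m)=H^0(X^{ss,fg},L^{dm})^H\qquad\text{for all }m>0 .$$
*The same holds with $X/\!/H$ in place of $E$ whenever $X/\!/H$ is quasi-compact.*

**(e)** *If $V\subseteq P$ is open and $\jmath:V\to Q$ is an open immersion with $\jmath\circ q=\pi$ on $q^{-1}(V)$, then $V\subseteq E$.*

Theorem 5.3.1 of [DK] is (a)–(d) with $X/\!/H$ written in place of $E$. By (e), that statement is true exactly when $E=X/\!/H$, and in that case (a)–(d) prove it.

## 3. Two lemmas

We use the following standard facts.

**(F1)** A principal $H$-bundle over an affine variety is trivial. Indeed, $H$ is an iterated extension of copies of $\mathbb G_a$, and $H^1(Y,\mathcal O_Y)=0$ for affine $Y$.

**(F2)** A homogeneous space of a connected unipotent group is affine [KMT, Proposition 8.4.1].

**(F3)** There is a translation-invariant linear map $\int:k[G]\to k$ with $\int1=1$, the Reynolds operator. On an affine $G$-variety, the invariant functions form a finitely generated algebra and separate disjoint closed invariant subsets [MFK, Ch. 1, §§1–2].

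**(F4)** Let $p:U\to Y$ be a dominant morphism of irreducible varieties, and put $r=\dim U-\dim Y$. Every component of a nonempty fibre has dimension at least $r$, with equality for general fibres. If $Y$ is normal and the fibre through $x$ has dimension $r$, then $p(U)$ contains a neighbourhood of $p(x)$ (Chevalley; see [Bo, AG.10.1 and AG.18.4]).

**Lemma 1.** *For an affine $H$-variety $U$, the following are equivalent.*

1. *$G\times_HU$ is affine.*
2. *$U\cong H\times Z$ equivariantly, for an affine variety $Z$ with trivial action.*
3. *$k[U]^H$ is finitely generated and $U\to\operatorname{Spec}k[U]^H$ is a principal $H$-bundle.*

*In that case all $G$-orbits in $G\times_HU$ are closed and have trivial stabilisers.*

*Proof.* If (2) holds, then $k[U]^H=k[Z]$ and $G\times_HU=G\times Z$. This gives (1), (3) and the last assertion. By (F1), (3) implies (2).

Assume (1). The map $G\times U\to G\times_HU$ is a principal $H$-bundle, being a pull-back of $G\to G/H$. It is trivial by (F1). So there is a morphism $\sigma:G\times U\to H$ with
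$$\sigma(gh^{-1},hu)=h\,\sigma(g,u).$$

Embed $H$ in the group $N$ of all upper unitriangular matrices of some size, and average entry by entry:
$$M(u)=\int\sigma(g,u)\,dg .$$
Here $\int$ is applied to the first factor of $k[G]\otimes k[U]$. Averaging preserves the constant entries $0$ and $1$, so $M$ is a morphism $U\to N$. By invariance and linearity of $\int$,
$$M(hu)=\int\sigma(gh^{-1},hu)\,dg=h\,M(u).$$

By (F2) and (F1), the bundle $N\to H\backslash N$ is trivial, so there is an $H$-equivariant morphism $N\to H$. Composing it with $M$ gives an equivariant morphism $\tau:U\to H$. Put $Z=\tau^{-1}(1)$. The action map $H\times Z\to U$ has inverse $u\mapsto(\tau(u),\tau(u)^{-1}u)$, which proves (2). ∎

The equivalence of (2) and (3) is classical; compare [GP] and [AD]. The simplification is the direct passage from (1) to (2). A different averaging procedure for unipotent groups appears in [Y].

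The next lemma replaces the appeal to [F]. Approximating the invariants by a finitely generated normal subalgebra is a familiar device; see [W] and [DuK].

**Lemma 2.** *Let $U$ be a normal affine $H$-variety with finite generic stabiliser, and put $C=k[U]^H$. Suppose the fibre of $U\to\operatorname{Spec}C$ through $x$ has dimension $\dim H$. Then $C_b$ is finitely generated for some $b\in C$ with $b(x)\neq0$.*

*Proof.* Finitely many elements of $C$ cut out this fibre, because $U$ is noetherian. Finitely many generate the field $\operatorname{Frac}C$, because it is a subfield of $k(U)$. Let $R$ be the normalisation of the algebra generated by both sets of elements. It is finitely generated, and $R\subseteq C$ because $U$ is normal.

The dominant morphism $p:U\to Y=\operatorname{Spec}R$ is constant on orbits, so $\dim U-\dim Y\ge\dim H$. Its fibre through $x$ has dimension $\dim H$. By (F4), equality holds, and there is $b\in R$ with $p(x)\in Y_b\subseteq p(U)$.

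Suppose some $c\in C$ does not lie in $R_b$. Then $c$ has a pole along a prime divisor of the normal variety $Y_b$. So $1/c$ is regular and zero at some point $y\in Y_b$. At a point of $U$ above $y$, both $c$ and $1/c$ are regular and $1/c$ vanishes, which is absurd. Hence $C_b=R_b$. ∎

## 4. Proof of the Theorem

### Part (a)

*$X^{lts}=X^{ms}=X^{mss}\subseteq X^{ns}$.* By Lemma 1 applied to $U=X_f$, the conditions on $f$ defining the first three sets are equivalent. A principal bundle is a geometric quotient.

*$X^{\overline s}\subseteq X^{mss}$.* Let $x\in X^{\overline s}$. Its orbit $Gx$ is closed in some affine $\overline W_f$ and misses the closed invariant set $\overline W_f\setminus W$. By (F3), some $u=a/f^n\in B_{(f)}$ vanishes on that set but not at $x$. Then $W_{af}=(\overline W_f)_u$ is affine and contains $x$.

*$X^{ns}\subseteq X^{as}$.* If $X_f\to P_f$ is a geometric quotient, the fibres of $q$ over $P_f$ are orbits. The general one has dimension $\dim H$, so by (F4) all of them do. The stabilisers are therefore finite, hence trivial.

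*$X^{as}\subseteq X^{ss,fg}$.* Let $x\in X^{as}\cap X_f$. Lemma 2 for $U=X_f$ gives $b=a/f^n\in A_{(f)}$ such that $x\in X_{af}$ and $A_{(af)}=(A_{(f)})_b$ is finitely generated.

*$X^{ss,fg}\subseteq X^{nss}=X^{\overline{ss}}$.* Both $X^{ss,fg}$ and $X^{\overline{ss}}$ lie in $X^{nss}$ by definition. If $x\in X^{nss}$, then $A$ separates a nonzero lift of $x$ from the vertex of the cone. By (S0), some $f\in S$ does not vanish at $x$. This $f$ is admissible, so $x\in X^{\overline{ss}}$.

### Part (b)

The inclusion $B\subseteq A$ induces a morphism $\rho:\bigcup_{f\in B}P_f\to\operatorname{Proj}B$. It satisfies $\rho\circ q=\pi$, and $\rho^{-1}(Q_f)=P_f$ for admissible $f$. If $B_{(f)}=A_{(f)}$, then $\rho:P_f\to Q_f$ is an isomorphism, and $A_{(f)}$ is finitely generated by (F3). So $E\subseteq X/\!/H$, and $\rho$ maps $E$ isomorphically onto an open subvariety of $Q$.

Given $x\in X^{ss,fg}$, take $f\in S$ as in (S2). Then
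$$A_{(f)}=k[S]_{(f)}\subseteq B_{(f)}\subseteq A_{(f)},$$
so $q(x)\in P_f\subseteq E$. Thus $q:X^{ss,fg}\to E$ is a morphism of varieties, and its image is constructible. The image is dense because each map $A_{(f)}\to k[X_f]$ is injective.

### Part (c)

Let $V$ be the union of the $P_f$ occurring in the definition of $X^{ns}$. Being a geometric quotient is local on the base, so $q:X^{ns}=q^{-1}(V)\to V$ is a geometric quotient. By (a) and (b), $V=q(X^{ns})$ lies in $E$. Hence $V$ is quasi-projective, and the quotient map is a restriction of $\pi$.

An invariant open subset of $X^{ns}$ is the preimage of an open subset of $V$. So the same conclusions hold for $X^{lts}$ and $X^{\overline s}$.

### Part (d)

For all $f$ and $n$ we have $H^0(P_f,\mathcal O_P(n))=(A_f)_n=H^0(X_f,L^n)^H$, compatibly with restriction. Gluing gives
$$H^0(V,\mathcal O_P(n))=H^0(q^{-1}(V),L^n)^H\quad\text{for every open }V\subseteq P.\tag{$*$}$$

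Let $V$ be $E$, or $X/\!/H$ if the latter is quasi-compact. Then $q^{-1}(V)=X^{ss,fg}$. Write $V$ as a finite union of sets $P_f$. Replacing the $f$ by powers, we may assume they have a common degree $d$.

For each of these $f$, the section $f^m$ trivialises $\mathcal O_P(dm)$ on $P_f$, and $f$ trivialises $L^d$ on $X_f$. So $L_H=\mathcal O_P(d)|_V$ is a line bundle with $L_H^m=\mathcal O_P(dm)|_V$ and $q^*L_H=L^d$. It is ample, because the non-vanishing loci $P_f$ of its sections $f$ are affine and cover $V$. Now apply $(*)$.

This completes the proof of the Doran–Kirwan assertions. The remaining part shows that $E$ cannot be enlarged.

### Part (e)

Let $z\in V$. Choose an admissible $f$ with $\jmath(z)\in Q_f\subseteq\jmath(V)$, and put $V'=\jmath^{-1}(Q_f)$. Then $q^{-1}(V')\subseteq X_f$.

For any chart $P_g\subseteq V'$ we therefore have $X_g\subseteq X_f$. So $f^{\deg g}/g^{\deg f}$ is a unit of $k[X_g]$, and hence of $k[X_g]^H=A_{(g)}$. This means that $P_g\subseteq P_f$. It follows that $V'\subseteq P_f$.

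Pulling functions back to $k(X)$, we obtain
$$A_{(f)}\subseteq\mathcal O(V')=\jmath^*\mathcal O(Q_f)=B_{(f)} .$$
Hence $z\in P_f\subseteq E$. ∎

## 5. Why $E$ cannot be replaced by $X/\!/H$

The map $q$ need not be surjective. So the sets $X_f$ may cover $X^{ss,fg}$ while the corresponding $P_f$ fail to cover $X/\!/H$. The proofs of [DK, Proposition 4.2.9 and Theorem 5.3.1] pass from the first kind of cover to the second.

If (S2) is strengthened to say that its charts $P_f$ cover $X/\!/H$, then the proof of (b) gives $E=X/\!/H$, and the printed statement follows. Example 1 shows that this is a real restriction on the envelope. Example 2 shows that for some actions no envelope satisfies it.

### Example 1: a smooth ample envelope whose quotient does not contain $X/\!/H$

Let $G=SL_2$, and let $H\cong\mathbb G_a$ be the stabiliser of $(1,0)\in k^2$. Let $X=\mathbb P(k^2\oplus k^2)$, with points $[v_1:v_2]$, where $v_i=(y_i,x_i)$. The group $H$ acts by $y_i\mapsto y_i+tx_i$.

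By the first fundamental theorem for $SL_2$, the invariant polynomials form the ring $k[x_1,x_2,\Delta]$, where $\Delta=\det(v_1,v_2)$. Take $L=\mathcal O(3)$. Then $A_m$ has the basis
$$x_1^{a_1}x_2^{a_2}\Delta^b,\qquad a_1+a_2+2b=3m .$$
The algebra $A$ is finitely generated, and $X/\!/H=\mathbb P(1,1,2)$ is the singular quadric cone.

We have $W=(k^2\setminus0)\times X$. If $w$ denotes the point of the first factor, the invariant $x_i$ becomes $\det(w,v_i)$. So the monomial above is homogeneous of degree $3m-2b$ in $w$.

Let $\Sigma$ be the blow-up of $\mathbb P^2\supset k^2$ at the origin, with line at infinity $\ell$ and exceptional curve $\varepsilon$. Put
$$\overline W=\Sigma\times X,\qquad L'=\mathcal O(3\ell-\varepsilon)\boxtimes L .$$
This is a smooth completion with an ample linearisation extending $L$.

The sections of $\mathcal O(m(3\ell-\varepsilon))$ are the polynomials in $w$ whose terms all have degree between $m$ and $3m$. Hence $B_m$ is spanned by the monomials with $b\le m$. Each of these is a product of $b$ factors $x_i\Delta$ and $m-b$ cubic monomials in $x_1,x_2$. Therefore $B=k[S]$, where
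$$S=\{x_1^3,\ x_1^2x_2,\ x_1x_2^2,\ x_2^3,\ x_1\Delta,\ x_2\Delta\}.$$

We check that this is a fine reductive envelope.

- The elements of $S$ are admissible, since $L'$ is ample.
- All invariants of positive degree vanish where $x_1=x_2=0$, and $A[x_i^{-3}]=k[S][x_i^{-3}]$ for $i=1,2$. This gives (S0) and (S2).
- The map $y_i/x_i:X_{x_i^3}\to H$ is equivariant, so $X_{x_i^3}\cong H\times\mathbb A^2$ and $W_{x_i^3}$ is affine. This gives (S1).

But $Q=\operatorname{Proj}k[S]$ is the rational normal scroll of type $(3,1)$ in $\mathbb P^5$, which is smooth. So the singular surface $X/\!/H$ is not isomorphic to any open subvariety of $Q$.

### Example 2: an enveloping quotient that is not quasi-compact

Let $p_1,\dots,p_9\in k^3$ represent nine distinct points of $\mathbb P^2$ which form the intersection of two cubics, with no three collinear. Let $T$ be the blow-up of $\mathbb P^2$ at these points. Consider Nagata's action $y_i\mapsto y_i+t_ix_i$ of
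$$H=\Big\{t\in k^9:\sum t_ip_i=0\Big\}\cong\mathbb G_a^6$$
on $X=\mathbb P^{17}$, with coordinates $x_1,\dots,x_9,y_1,\dots,y_9$ and $L=\mathcal O(1)$.

We use two published facts, both explained in [T, §§2–3].

- **Mukai's isomorphism** [Mu]. We have $A\cong\bigoplus_{D\in\operatorname{Pic}T}H^0(T,D)$. Write $\ell$ for the class of a line and $\varepsilon_i$ for the exceptional curves. A ternary form $F$ of degree $d$, viewed as a section of $d\ell-\sum m_i\varepsilon_i$, corresponds to $F(\sum p_iy_i/x_i)\prod x_i^{d-m_i}$. In particular, the $\operatorname{Pic}T$-grading refines the grading of $A$ by degree.

- **Infinitely many contractions** (Coble, Nagata, Manin). Repeated Cremona transformations give morphisms $\beta_j:T\to\mathbb P^2$, for $j\geq1$, each a blow-up of nine distinct points. They can be chosen so that their reduced exceptional divisors $D_j$ are pairwise distinct.

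Let $f_j\in A$ be a section with divisor $D_j$. Every effective divisor on $T$ is the pull-back under $\beta_j$ of an effective plane divisor, plus an integer combination of the nine components of $D_j$. So $A[f_j^{-1}]$ is generated by $H^0(T,\beta_j^*\mathcal O(1))$, the nine factors of $f_j$, and their inverses. Its degree-zero part $A_{(f_j)}$ is then finitely generated too. Hence $P_{f_j}\subseteq X/\!/H$ for every $j$.

Suppose $X/\!/H$ were quasi-compact. It would then be noetherian, so $\bigcup_jP_{f_j}=P_{f_1}\cup\dots\cup P_{f_n}$ for some $n$. Therefore
$$f_{n+1}^r=\sum_{i\le n}a_if_i$$
for some $r>0$ and $a_i\in A$.

Take the component of this equation in the class of $rD_{n+1}$. It shows that some member of $|rD_{n+1}|$ contains some $D_i$ with $i\le n$. Every member of $|rD_{n+1}|$ is supported on $D_{n+1}$, because its push-forward under $\beta_{n+1}$ has degree $0$. Both $D_i$ and $D_{n+1}$ have nine components, so $D_i=D_{n+1}$. This is a contradiction.

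Thus $X/\!/H$ is not quasi-compact. In particular, it is not an open subvariety of $\overline W/\!/G$ for any envelope.

## References

- **[AD]** A. Asok, B. Doran, *On unipotent quotients and some $\mathbb A^1$-contractible smooth schemes*, arXiv:math/0703137.
- **[BDHK1]** G. Bérczi, B. Doran, T. Hawes, F. Kirwan, *Constructing quotients of algebraic varieties by linear algebraic group actions*, arXiv:1512.02997.
- **[BDHK2]** G. Bérczi, B. Doran, T. Hawes, F. Kirwan, *Projective completions of graded unipotent quotients*, arXiv:1607.04181.
- **[Bo]** A. Borel, *Linear Algebraic Groups*, 2nd ed., Springer, 1991.
- **[DK]** B. Doran, F. Kirwan, *Towards non-reductive geometric invariant theory*, Pure Appl. Math. Q. 3 (2007); arXiv:math/0703131.
- **[DuK]** E. Dufresne, H. Kraft, *Invariants and separating morphisms for algebraic group actions*, arXiv:1402.4299.
- **[F]** A. Fauntleroy, *Categorical quotients of certain algebraic group actions*, Illinois J. Math. 27 (1983).
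- **[GP]** G.-M. Greuel, G. Pfister, *Geometric quotients of unipotent group actions*, Proc. London Math. Soc. 67 (1993).
- **[Ha]** T. Hawes, *Non-reductive geometric invariant theory and compactifications of enveloped quotients*, D.Phil. thesis, Oxford, 2015.
- **[KMT]** T. Kambayashi, M. Miyanishi, M. Takeuchi, *Unipotent Algebraic Groups*, Lecture Notes in Math. 414, Springer, 1974.
- **[MFK]** D. Mumford, J. Fogarty, F. Kirwan, *Geometric Invariant Theory*, 3rd ed., Springer, 1994.
- **[Mu]** S. Mukai, *Counterexample to Hilbert's fourteenth problem for the 3-dimensional additive group*, RIMS preprint 1343, 2001.
- **[T]** B. Totaro, *Hilbert's fourteenth problem over finite fields, and a conjecture on the cone of curves*, Compos. Math. 144 (2008); arXiv:0808.0695.
- **[W]** J. Winkelmann, *Invariant rings and quasiaffine quotients*, Math. Z. 244 (2003).
- **[Y]** A. Yekutieli, *An averaging process for unipotent group actions*, arXiv:math/0505170.
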